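\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip,enumerate}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bpi}{\boldsymbol\pi}
\DeclareMathOperator{\haf}{haf}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Long-range order for dimers and random lattice permutations\\ by adding two vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klippel, Taggi and Wu recently gave Green-function criteria for long-range order and macroscopic loops in dimer models and random lattice permutations with weights of arbitrary range. We prove these criteria, in full generality, by a short and elementary argument.

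We attach two vertices to the graph and count perfect matchings. This shows that the kernel $w+(I-w)G(I-w)$, formed from the weights $w$ and the two-point function $G$, is reflection positive. Its Fourier transform is therefore largest at the origin, which is exactly the infrared bound. No spin representation, Gaussian domination, chessboard estimate or lower bound on permanents is needed.

For the monomer double-dimer model the argument also gives a better criterion.
\end{abstract}

\section{Introduction}

Beyond planar graphs, the main tool for proving long-range order in dimer models is reflection positivity. The method was designed for spin systems \cite{FSS,FILS}, and much of the effort in applying it to dimers goes into rebuilding its standard steps in a new setting. This paper shows that most of these steps can be omitted.

\paragraph{Dimers and lattice permutations.}
Salmhofer and Seiler \cite{SS} obtained infrared bounds for the monomer-dimer systems of strongly coupled lattice gauge theory. For nearest-neighbour dimers on $\Z^d$, $d\ge3$, Taggi \cite{T} showed that monomer correlations do not decay, and Quitmann and Taggi \cite{QT} showed that double-dimer loops are macroscopic. Klippel, Taggi and Wu \cite{KTW} then treated general OS-positive weights in every dimension, both for the monomer double-dimer model (MDD) and for random lattice permutations (RLP).

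\paragraph{Main results.}
We give a new proof of the principal result of \cite{KTW}, which consists of its Theorems~3.1 and~3.2. These are Theorems~\ref{thm:bip} and~\ref{thm:gen} below. We also find that the sufficient condition for long-range order in RLP suffices for MDD (Remark~\ref{rem:mdd}). The results of \cite{KTW} on large diagonal activity and on one-dimensional weights with finite first moment have separate proofs and are not considered here.

\paragraph{Proof techniques.}
The proof in \cite{KTW} extends the complex spin representation of \cite{TW}, proves reflection positivity and Gaussian domination for it, and converts spin correlations back into dimer quantities. It bounds the two-point function and the monomer density through the chessboard estimate and the Egorychev--Falikman theorem (the van der Waerden conjecture). Its pointwise statements rely on the site-monotonicity theory of \cite{LT}.

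We work with perfect matchings throughout, and use two observations. First, $K=w+(I-w)G(I-w)$ is itself reflection positive, because its reflected quadratic form is the normalised dimer partition function of a mirror-symmetric graph with two extra vertices (Proposition~\ref{prop:RP}). Second, a reflection positive function on the torus defines a linear functional which is non-negative on non-negative polynomials in one variable (Lemma~\ref{lem:mono}). One explicit polynomial gives $\widehat K(k)\le\widehat K(0)$, that is,
\[
\widehat w(k)+(1-\widehat w(k))^2\,\widehat G(k)\le1 .
\]
This is the infrared bound. A second polynomial gives all the site monotonicity that we need. We then read off the upper bounds on the two-point function and the monomer density from the infrared bound itself. Apart from linear algebra and finite Fourier analysis, the only outside fact used is that a non-negative real polynomial is a sum of two squares.

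Several ingredients come from earlier work. Lemma~\ref{lem:haf} is the real case of an inequality of Br\'adler, Friedland and Israel \cite{BFI}. Auxiliary vertices appear in \cite{T}, where one is placed above every site and a chessboard estimate is applied. The positivity of $K$ corresponds to the second-order term of a single reflection in the classical argument of \cite{FSS,FILS}. Lemma~\ref{lem:mono}(a) is a finite-volume form of a known consequence of the spectral representation, see \cite[Section~5.3]{ADC} and \cite[Section~3.4]{Panis}, and part~(b) is a variant of the inequalities of \cite{LT}. Transfer operators are used to obtain infrared bounds in the corrected version of \cite{T}, for nearest-neighbour dimers in $d=3$, and in \cite{Han}, for Villain-type models. From \cite{KTW} we keep the periodisation lemma and the two ways of combining the infrared bound with the edge sum rule, namely pairing modes and shifting $\widehat w$. As there, loops are obtained from the injection of Kenyon, Randall and Sinclair \cite{KRS}. Everything we need from these sources is proved below.

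\section{Definitions and main results}

\subsection{Admissible weights}

Throughout, $L$ is even, and limits in $L$ are taken along even integers. Let $\T_L=(\Z/L\Z)^d$, $\T_L^*=(2\pi/L)\T_L$ and $N=L^d$. For $F$ on $\Z^d$ or on $\T_L$, put $\widehat F(k)=\sum_xF(x)e^{\mathrm ik\cdot x}$. A site $x$ is even or odd according to the parity of $|x|_1$. The reflection $\theta_i$ replaces the coordinate $x_i$ by $1-x_i$. For a symmetric probability distribution $w$ on $\Z^d$ whose support generates $\Z^d$, we have $\widehat w(k)<1$ for $k\notin2\pi\Z^d$, and we set
\[
g_{d,w}:=\int_{(-\pi,\pi]^d}\frac1{1-\widehat w(k)}\frac{\mathrm dk}{(2\pi)^d}\in[1,\infty],
\qquad
g_L:=\frac1N\sum_{k\in\T_L^*\setminus\{0\}}\frac1{1-\widehat w(k)} .
\]

\begin{defn}[Admissible weights \cite{KTW}]
Such a $w$ is \emph{admissible} if $g_L\to g_{d,w}$ whenever $g_{d,w}<\infty$, and if it is \emph{OS-positive}: for every $i$ and every finitely supported complex $f$ on $\{x\in\Z^d:x_i\ge1\}$,
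\begin{equation}\label{eq:OS}
\sum_{x,y}\overline{f(x)}\,w(x-\theta_iy)\,f(y)\ge0 .
\end{equation}
It is \emph{bipartite} if it vanishes at all even sites. Its periodisation is $w_L(x):=\sum_{y\in\Z^d}w(x+Ly)$.
\end{defn}

Note that $\widehat{w_L}=\widehat w$ on $\T_L^*$ and that $w_L(0)\to w(0)$. Since the support of $w$ generates $\Z^d$, we can fix an odd $z\in\Z^d$ with $w(z)>0$.

\subsection{Monomer double-dimer model and random lattice permutations}

An MDD configuration is a pair of matchings of the complete graph on $\T_L$, one blue and one red, which cover the same vertices. Each dimer $\{x,y\}$ contributes a factor $w_L(x-y)$ to the weight, and each vertex covered by neither colour (a monomer) contributes $w_L(0)$. We write $Z^{\mathrm{mdd}}$ for the total weight and $\mathbb P^{\mathrm{mdd}}_{L,w}$ for the resulting probability measure. The dimers form disjoint loops. The loop through the origin is $\mathcal L_0$, and $|\mathcal L_0|$ is its number of dimers. For $x\ne0$, consider instead the pairs in which $0$ and $x$ are covered by red only, and every other vertex by both colours or by neither. Their total weight divided by $Z^{\mathrm{mdd}}$ is the \emph{two-point function} $G^{\mathrm{mdd}}_{L,w}(x)$. We set $G^{\mathrm{mdd}}_{L,w}(0)=0$. If $w_L(0)=0$, the colours are independent perfect matchings and $G^{\mathrm{mdd}}_{L,w}$ is the monomer correlation of the dimer model.

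In RLP, a bijection $\pi$ has weight $\prod_yw_L(\pi(y)-y)$, and $Z^{\mathrm{per}}$ is the total weight of the permutations of $\T_L$. The two-point function $G^{\mathrm{per}}_{L,w}(x)$ is the total weight of the bijections $\T_L\setminus\{x\}\to\T_L\setminus\{0\}$, divided by $Z^{\mathrm{per}}$.

Both partition functions are positive, since the pairs $\{y,y+z\}$ with $y$ even form a perfect matching of positive weight. For $A\in\{\mathrm{mdd},\mathrm{per}\}$, let
\[
M^A_{L,w}:=\frac1N\sum_{x\in\T_L}G^A_{L,w}(x).
\]

\subsection{Long-range order and macroscopic loops}

\begin{thm}[Bipartite weights]\label{thm:bip}
Let $d\ge1$ and let $w$ be admissible and bipartite, with $g_{d,w}<4/3$. There is $c=c(w,d)>0$ such that
\[
\liminf_{L\to\infty}M^{\mathrm{mdd}}_{L,w}\ge c,
\qquad
\liminf_{L\to\infty}\frac{\mathbb E^{\mathrm{mdd}}_{L,w}|\mathcal L_0|}{L^d}\ge c,
\]
and such that, for all large $L$ and all odd $n\in(0,cL)$,
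\[
G^{\mathrm{mdd}}_{L,w}(ne_1)\ge c,
\qquad
\mathbb P^{\mathrm{mdd}}_{L,w}(ne_1\in\mathcal L_0)\ge c .
\]
\end{thm}

The second theorem involves the constants
\[
a_w:=\max\Bigl\{0,-\min_{k\in[-\pi,\pi]^d}\widehat w(k)\Bigr\},
\qquad
b(w):=\sum_{x\text{ odd}}w(x)>0,
\qquad
q_w:=\min\Bigl\{1,\frac{e\,w(0)}{b(w)}\Bigr\}.
\]

\begin{thm}[General weights]\label{thm:gen}
Let $d\ge1$ and let $w$ be admissible. Then
\begin{align}
\liminf_{L\to\infty}M^{\mathrm{per}}_{L,w}&\ge\frac2{1+a_w}-g_{d,w},\label{eq:per}\\
\liminf_{L\to\infty}M^{\mathrm{mdd}}_{L,w}&\ge\frac{2-q_w}{1+a_w}-g_{d,w}.\label{eq:mdd}
\end{align}
If the bound for model $A$ is positive, there is $c=c(w,d)>0$ such that $G^A_{L,w}(ne_1)\ge c$ for all large $L$ and all odd $n\in(0,cL)$.
\end{thm}

\subsection{Paper organisation and notation}

Section~\ref{sec:dimer} writes both models as dimer models and proves the infrared bound. Section~\ref{sec:LRO} deduces the theorems. The appendix checks that OS-positivity passes to the torus.

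\paragraph{Notation.}
We fix an admissible $w$ and a model $A$, and write $G=G^A_{L,w}$ and $M=M^A_{L,w}=\widehat G(0)/N$. Sums over $k$ run over $\T_L^*$. A function $F$ on $\T_L$ is identified with the matrix $(F(x-y))_{x,y}$, so that matrix products are convolutions. A reflection is identified with its permutation matrix. If $F$ is even in each coordinate, its matrix is symmetric and commutes with every $\theta_i$. Finally, $I$ is an identity matrix and $\langle\cdot,\cdot\rangle$ is the Euclidean inner product.

\section{The dimer representation}\label{sec:dimer}

\subsection{The two-layer graph}

For a real symmetric matrix $W$, the hafnian $\haf W$ is the sum of $\prod_{\{u,v\}\in D}W(u,v)$ over the perfect matchings $D$ of its index set. The empty matrix has hafnian $1$. On $U:=\T_L\times\{1,2\}$ we take
\[
W:=w_L\otimes J+w_L(0)\,I\otimes(\sigma-J),
\qquad
\sigma:=\begin{pmatrix}0&1\\1&0\end{pmatrix},
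\qquad
J:=\begin{cases}I,&A=\mathrm{mdd},\\ \sigma,&A=\mathrm{per}.\end{cases}
\]
For MDD the layers carry the two colours, and the edge from $(x,1)$ to $(x,2)$ stands for a monomer at $x$. For RLP the edge from $(x,1)$ to $(y,2)$ stands for $\pi(x)=y$. In both cases $\haf W=Z^A$.

For $u\ne v$, let $C(u,v)$ be the hafnian of $W$ restricted to $U\setminus\{u,v\}$, divided by $Z^A$, and let $C(u,u)=0$. Like $W$, the matrix $C$ is invariant under translations, sign changes of coordinates and exchange of the layers. Comparing with the definition of $G$, we get
\begin{equation}\label{eq:C}
C=G\otimes J+H\otimes\sigma J,
\end{equation}
where $G$ and $H$ are non-negative functions on $\T_L$, even in each coordinate. For MDD, $H$ corresponds to removing one vertex from each layer. For RLP, $H=0$. Splitting $\haf W$ according to the partner of a fixed vertex $u$ gives $\sum_vW(u,v)C(u,v)=1$. This is the sum rule
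\begin{equation}\label{eq:sum}
\sum_{x\in\T_L}w_L(x)G(x)+w_L(0)H(0)=1 .
\end{equation}

\subsection{Reflection positivity}

\begin{defn}[OS-positivity on the torus]
Let $\T_i^+:=\{x\in\T_L:1\le x_i\le L/2\}$. A function $F:\T_L\to\R$ is \emph{OS-positive} if it is even in each coordinate and $\langle f,F\theta_if\rangle\ge0$ for every $i$ and every real $f$ supported in $\T_i^+$.
\end{defn}

\begin{lem}[Periodisation]\label{lem:per}
The function $w_L$ is OS-positive.
\end{lem}

This standard fact is proved in the appendix. In the next lemma the entries may have either sign.

\begin{lem}[Mirror-symmetric hafnians]\label{lem:haf}
Let $Y,B$ be real symmetric $n\times n$ matrices, with $B$ positive semidefinite. Then
$\haf\left(\begin{smallmatrix}Y&B\\B&Y\end{smallmatrix}\right)\ge0$.
\end{lem}

\begin{proof}
Let $\alpha_j(u_1,\dots,u_j)$ be the hafnian of $Y$ with the indices $u_1,\dots,u_j$ removed if these are distinct, and $0$ otherwise. The matchings with exactly $j$ edges between the two halves contribute $\frac1{j!}\langle\alpha_j,B^{\otimes j}\alpha_j\rangle$, where $j!$ counts the orderings of those edges. This is non-negative because $B^{\otimes j}$ is positive semidefinite.
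\end{proof}

The following proposition is the main step of the paper.

\begin{prop}[Adding two vertices]\label{prop:RP}
Let $F=G+\tau H$ with $\tau\in[-1,1]$. Then both $F$ and
\[
K:=w_L+(I-w_L)F(I-w_L)
\]
are OS-positive.
\end{prop}

\begin{proof}
Both functions are even in each coordinate. Fix $i$, and put $\theta=\theta_i$, $\Theta=\theta\otimes J$ and $U^+=\T_i^+\times\{1,2\}$. The involution $\Theta$ preserves $W$ and exchanges $U^+$ with its complement. The matrix of crossing weights $B:=(W(u,\Theta v))_{u,v\in U^+}$ is the restriction of $(w_L\theta)\otimes I$ to $U^+$. It is positive semidefinite by Lemma~\ref{lem:per}.

Let $f$ be real and supported in $\T_i^+$, let $s\in\{0,1\}$, and choose a unit vector $\eta\in\R^2$ with $\langle\eta,\sigma\eta\rangle=\tau$. Define
\[
h:=\bigl((s\,w_L-I)f\bigr)\otimes\eta,
\qquad
\xi:=s\,f\otimes J\eta .
\]
The vector $\xi$ is supported in $U^+$. Since $\theta f$ vanishes on $\T_i^+$, we have $\Theta h=B\xi$ on $U^+$.

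Add two vertices $p,p'$ to $U$, set $\Theta p=p'$, and extend $W$ to a symmetric matrix $\widetilde W$ by
\[
\widetilde W(p,u)=h(u),\qquad
\widetilde W(p',u)=h(\Theta u),\qquad
\widetilde W(p,p')=\langle\xi,B\xi\rangle
\qquad(u\in U),
\]
with zero diagonal. Then $\widetilde W$ is $\Theta$-invariant. If we list $U^+\cup\{p\}$ first and the mirror images next, it has the block form of Lemma~\ref{lem:haf}, with off-diagonal block
\[
\begin{pmatrix}B&B\xi\\(B\xi)^{\mathsf T}&\langle\xi,B\xi\rangle\end{pmatrix}
=\begin{pmatrix}I&\xi\end{pmatrix}^{\mathsf T}B\begin{pmatrix}I&\xi\end{pmatrix}.
\]
This block is positive semidefinite, so $\haf\widetilde W\ge0$. In a perfect matching, $p$ and $p'$ are matched either to each other or to two distinct vertices of $U$. Also $C\Theta=(G\theta)\otimes I+(H\theta)\otimes\sigma$ by \eqref{eq:C}. Hence
\[
0\le\frac{\haf\widetilde W}{\haf W}
=\langle\xi,B\xi\rangle+\langle h,C\Theta h\rangle
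=\Bigl\langle f,\bigl[s^2w_L+(s\,w_L-I)F(s\,w_L-I)\bigr]\theta f\Bigr\rangle .
\]
The matrix in square brackets is $F$ for $s=0$ and $K$ for $s=1$.
\end{proof}

\subsection{Monotonicity of OS-positive functions}

\begin{lem}\label{lem:mono}
Let $F:\T_L\to\R$ be OS-positive.
\begin{enumerate}[(a)]
\item $\widehat F(k)\le\widehat F(0)$ for every $k\in\T_L^*$.
\item If $n\ge1$ is odd and $n\le m\le L-n$, then $\sum_{x:\,x_1=m}F(x)\le L^{d-1}F(ne_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=(j,x')$ and $k=(\kappa,k')$, separating the first coordinate, and put $F_j(k'):=\sum_{x'}F(j,x')e^{\mathrm ik'\cdot x'}$. By evenness, $F_j$ is real and $F_j=F_{L-j}$. Define a linear functional on the real polynomials of degree at most $L-2$ by
\[
\Lambda_{k'}(t^{j-1}):=F_j(k'),\qquad 1\le j\le L-1 .
\]
Given a real polynomial $Q(t)=\sum_{j=1}^{L/2}c_jt^{j-1}$, let $f(j,x')=c_je^{-\mathrm ik'\cdot x'}$ on $\T_1^+$. The restriction of $F\theta_1$ to $\T_1^+$ is real, symmetric and positive semidefinite, so
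\[
0\le\sum_{x,y\in\T_1^+}\overline{f(x)}F(x-\theta_1y)f(y)
=L^{d-1}\sum_{j,l=1}^{L/2}c_jc_lF_{j+l-1}(k')
=L^{d-1}\Lambda_{k'}(Q^2).
\]
A polynomial $P\ge0$ on $\R$ of degree at most $L-2$ is a sum of two such squares. Thus $\Lambda_{k'}(P)\ge0$.

(a) Since $e^{\mathrm i\kappa L}=1$, summing geometric series gives, for $t\ne\pm1$,
\[
P(t):=\sum_{j=1}^{L-1}(1-\cos\kappa j)\,t^{j-1}
=(1-t^L)\Bigl(\frac1{1-t}-\operatorname{Re}\frac{e^{\mathrm i\kappa}}{1-te^{\mathrm i\kappa}}\Bigr)
=\frac{1-t^L}{1-t^2}\cdot\frac{(1+t)^2(1-\cos\kappa)}{|1-te^{\mathrm i\kappa}|^2}.
\]
As $L$ is even, $P\ge0$ on $\R$. Therefore $\widehat F(0,k')-\widehat F(\kappa,k')=\Lambda_{k'}(P)\ge0$. In the same way we replace the other coordinates of $k$ by zero, one at a time.

(b) The exponents $m-n$ and $L-m-n$ are non-negative and have the same parity, and $n-1$ is even. Hence, on $\R$,
\[
t^{n-1}+t^{L-n-1}-t^{m-1}-t^{L-m-1}=t^{n-1}(1-t^{m-n})(1-t^{L-m-n})\ge0 .
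\]
Applying $\Lambda_0$ gives $F_m(0)\le F_n(0)$. Moreover $F_n(k')=\Lambda_{k'}(t^{n-1})\ge0$ for all $k'$, and so $F_n(0)\le\sum_{k'}F_n(k')=L^{d-1}F(ne_1)$.
\end{proof}

\subsection{Infrared bound}

\begin{cor}[Infrared bound]\label{cor:IR}
For $F\in\{G,G+H\}$ and $k\in\T_L^*\setminus\{0\}$,
\begin{equation}\label{eq:IR}
\widehat F(k)\le\frac1{1-\widehat w(k)} .
\end{equation}
\end{cor}

\begin{proof}
By Proposition~\ref{prop:RP} and Lemma~\ref{lem:mono}(a),
$\widehat w(k)+(1-\widehat w(k))^2\widehat F(k)=\widehat K(k)\le\widehat K(0)=1$.
\end{proof}

\section{Long-range order and macroscopic loops}\label{sec:LRO}

We first reduce all the assertions to lower bounds on $M$, and then prove those bounds.

\subsection{Long-range order implies pointwise bounds and macroscopic loops}

\begin{prop}\label{prop:point}
For every odd $n\in(0,L/2]$,
\[
G(ne_1)\ge M-\frac{4n}L\,(M+g_L).
\]
In particular, if $g_{d,w}<\infty$ and $\liminf_LM>0$, there is $c>0$ such that $G(ne_1)\ge c$ for all large $L$ and all odd $n\in(0,cL)$.
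\end{prop}

\begin{proof}
By \eqref{eq:IR}, every $x$ satisfies
\[
G(x)\le G(0)+G(x)=\frac1N\sum_k\bigl(1+\cos(k\cdot x)\bigr)\widehat G(k)\le2(M+g_L).
\]
We use this on the $2n-1$ slices $\{x_1=m\}$ with $|m|<n$. Since $G$ is OS-positive, Lemma~\ref{lem:mono}(b) applies to all the other slices. Summing gives
\[
NM\le4nL^{d-1}(M+g_L)+N\,G(ne_1).
\]
The last assertion follows because $g_L$ is bounded.
\end{proof}

The next statement is the weighted form of the injection of \cite{KRS}; see \cite[Proposition~6.1]{KTW}. Recall that $z$ is odd and $w(z)>0$.

\begin{prop}\label{prop:loop}
Let $w$ be bipartite and $A=\mathrm{mdd}$. Then $G$ vanishes at even sites and, for every $x\in\T_L$,
\[
\mathbb P^{\mathrm{mdd}}_{L,w}(x\in\mathcal L_0)\ge w(z)^2G(x)^2 .
\]
Consequently, $\mathbb E^{\mathrm{mdd}}_{L,w}|\mathcal L_0|\ge w(z)^2M^2N$.
\end{prop}

\begin{proof}
In configurations of positive weight there are no monomers and every dimer joins an even site to an odd one. So $G$ vanishes at even sites, and we may take $x$ odd. Consider the pairs $(D,D')$ of positive weight, where $D$ is a blue perfect matching of $\T_L\setminus\{0,x\}$ and $D'$ is a red perfect matching of $\T_L\setminus\{z,x+z\}$. By translation invariance, their total weight is $Z^{\mathrm{mdd}}G(x)^2$.

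In the superposition of $D$ and $D'$, the component of $0$ is a path starting at $0$, possibly of length zero. It leaves even sites along $D'$ and odd sites along $D$. It therefore ends at $x+z$, the even site missed by $D'$, or at $x$, the odd site missed by $D$. Add the two edges $\{0,z\}$ and $\{x,x+z\}$. Every vertex now has degree two, and both new edges lie on one cycle of even length. Recolour this cycle alternately, with the new edge $\{0,z\}$ blue. We obtain a configuration with $x\in\mathcal L_0$, and the weight has been multiplied by $w_L(z)^2\ge w(z)^2$.

This map is injective. Indeed, deleting the two added edges from $\mathcal L_0$ leaves two paths with ends in $\{0,x,z,x+z\}$. On these paths, an edge at $0$ or $x$ came from $D'$, an edge at $z$ or $x+z$ came from $D$, and alternation determines the rest. This proves the first inequality. The second follows by summing over $x$ and using the Cauchy--Schwarz inequality.
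\end{proof}

\subsection{Proof of Theorems~\ref{thm:bip} and~\ref{thm:gen}}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $\bpi=(\pi,\dots,\pi)$. Since $w$ and $G$ vanish at even sites, both $\widehat w$ and $\widehat G$ change sign under $k\mapsto k+\bpi$, and their product is unchanged. For $k\notin\{0,\bpi\}$, put $t=|\widehat w(k)|<1$ and apply \eqref{eq:IR} at whichever of $k$ and $k+\bpi$ has $\widehat w\ge0$. This gives
\begin{equation}\label{eq:pair}
\widehat w(k)\widehat G(k)\le\frac t{1-t}\le\frac9{4(1-t^2)}-2,
\end{equation}
where the second inequality is equivalent to $(t-\frac12)^2\ge0$. The quantity $1/(1-t^2)$ is the mean of the values of $1/(1-\widehat w)$ at $k$ and $k+\bpi$, so its sum over $k\notin\{0,\bpi\}$ is at most $Ng_L$. By \eqref{eq:sum} and Parseval's identity,
\[
1=\frac1N\sum_k\widehat w(k)\widehat G(k)\le2M+\frac94\,g_L-2+\frac4N .
\]
Hence $\liminf_LM\ge\frac98\bigl(\frac43-g_{d,w}\bigr)>0$. Propositions~\ref{prop:point} and~\ref{prop:loop} give the other three assertions.
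\end{proof}

\begin{rem}
Using only the first inequality in \eqref{eq:pair}, we get the same conclusions under the weaker condition of \cite[Remark~6.2]{KTW}, namely $\int\frac{|\widehat w|}{1-|\widehat w|}\frac{\mathrm dk}{(2\pi)^d}<1$. The Riemann sums converge because $g_L\to g_{d,w}$ and $\frac t{1-t}=\frac2{1-t^2}-\frac{2+t}{1+t}$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We may assume that $g_{d,w}<\infty$. Write $a=a_w$ and let $F\in\{G,G+H\}$. Since $F(0)\ge0$ and $\widehat w+a\ge0$, Parseval's identity and \eqref{eq:IR} give
\begin{equation}\label{eq:shift}
\sum_xw_L(x)F(x)\le\frac1N\sum_k(\widehat w(k)+a)\widehat F(k)
\le(1+a)\Bigl(\frac{\widehat F(0)}N+g_L\Bigr)-1+\frac1N .
\end{equation}
Taking $F=G$ and using \eqref{eq:sum}, we obtain
\begin{equation}\label{eq:main}
(1+a)(M+g_L)+w_L(0)H(0)\ge2-\frac1N .
\end{equation}
For RLP we have $H=0$, and \eqref{eq:per} follows.

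For MDD we must bound $H(0)$. Recall that $G(0)=0$. The function $G-H$ is OS-positive, so by Lemma~\ref{lem:mono}(a) its Fourier transform at $0$ is at least its average over $k$. This reads $NM-\widehat H(0)\ge-H(0)$. Together with Fourier inversion and \eqref{eq:IR} for $G+H$, it gives
\begin{equation}\label{eq:H}
H(0)=(G+H)(0)\le\frac{\widehat G(0)+\widehat H(0)}N+g_L\le2M+g_L+\frac{H(0)}N .
\end{equation}
In particular $H(0)\le\frac{2N}{N-1}(M+g_L)$. Substituting in \eqref{eq:main} yields
\begin{equation}\label{eq:better}
\liminf_{L\to\infty}M^{\mathrm{mdd}}_{L,w}\ge\frac2{1+a+2w(0)}-g_{d,w}.
\end{equation}
To compare this with \eqref{eq:mdd}, note that $\widehat w(\bpi)=1-2b(w)$, so $1+a\ge2b(w)$ and
\[
\frac2{1+a+2w(0)}=\frac1{1+a}\Bigl(2-\frac{4w(0)}{1+a+2w(0)}\Bigr)\ge\frac{2-2w(0)/b(w)}{1+a}.
\]
Since $2<e$, this proves \eqref{eq:mdd} when $q_w<1$. When $q_w=1$, the right-hand side of \eqref{eq:mdd} is at most $1-g_{d,w}\le0$ and there is nothing to prove. The pointwise assertion follows from Proposition~\ref{prop:point}.
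\end{proof}

\begin{rem}[One criterion for both models]\label{rem:mdd}
For MDD, take $F=G+H$ in \eqref{eq:shift}. The left-hand side is at least $1$ by \eqref{eq:sum}, while \eqref{eq:H} gives $\widehat F(0)/N+g_L\le\frac N{N-1}(2M+g_L)$. Therefore
\[
\liminf_{L\to\infty}M^{\mathrm{mdd}}_{L,w}\ge\frac12\Bigl(\frac2{1+a_w}-g_{d,w}\Bigr).
\]
So $g_{d,w}<2/(1+a_w)$ implies long-range order for MDD as well as for RLP. It is shown in \cite[Section~3]{KTW} that this condition can be met for every prescribed $w(0)<1/2$, and that neither model has long-range order when $w(0)>1/2$. The threshold $1/2$, proved there to be sharp for RLP, is thus sharp for MDD too.
\end{rem}

\section{Appendix: OS-positivity under periodisation}

\begin{proof}[Proof of Lemma~\ref{lem:per}]
The argument is that of \cite[Lemma~4.1]{KTW}; see also \cite{FILS}. We treat $i=1$, the other directions being identical, and write sites as $(j,u)$ with $u\in\Z^{d-1}$. The form \eqref{eq:OS} is real for all complex $f$, so its real kernel is symmetric. Thus $w(j,u)=w(j,-u)=w(-j,u)$ for $j\ge1$. Hence $w$ and $w_L$ are even in the first coordinate.

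Regard a real $f$ on $\T_1^+$ as a function on $\{1,\dots,L/2\}\times\Z^{d-1}$ which is periodic in $u$, and let $V_R=\{1,\dots,RL\}^{d-1}$. Then $\langle f,w_L\theta_1f\rangle=\sum_{r\in\Z}S_r$, where
\[
S_r:=\sum_{j,l=1}^{L/2}\ \sum_{u\in V_1}\ \sum_{v\in\Z^{d-1}}f(j,u)\,w(j+l-1+rL,\,u-v)\,f(l,v).
\]
Fix $r$. The half-integers $j-\frac12+\frac{rL}2$ with $1\le j\le L/2$ all have the same sign. So $\phi(j):=|j-\frac12+\frac{rL}2|+\frac12$ is an injection into the positive integers, and $|j+l-1+rL|=\phi(j)+\phi(l)-1$. Let $S_{r,R}$ be the sum defining $S_r$, but with both $u$ and $v$ ranging over $V_R$. It is the form \eqref{eq:OS} evaluated at the function which equals $f(j,u)$ at $(\phi(j),u)$ for $u\in V_R$ and vanishes elsewhere. Hence $S_{r,R}\ge0$. Since $f$ is periodic and $w$ is summable, dominated convergence gives $S_r=\lim_{R\to\infty}R^{1-d}S_{r,R}\ge0$.
\end{proof}

\begin{thebibliography}{99}

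\bibitem{ADC} M.~Aizenman and H.~Duminil-Copin, Marginal triviality of the scaling limits of critical 4D Ising and $\phi_4^4$ models, \emph{Ann. of Math.} 194 (2021); arXiv:1912.07973.

\bibitem{BFI} K.~Br\'adler, S.~Friedland and R.~B.~Israel, Nonnegativity for hafnians of certain matrices, arXiv:1811.10342.

\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, Phase transitions and reflection positivity. I. General theory and long range lattice models, \emph{Comm. Math. Phys.} 62 (1978), 1--34.

\bibitem{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, \emph{Comm. Math. Phys.} 50 (1976), 79--95.

\bibitem{Han} X.~Han, Infrared bound for the $O(N)$ model with Villain-type interaction on the torus of dimension $d\ge3$, arXiv:2611.41598.

\bibitem{KRS} C.~Kenyon, D.~Randall and A.~Sinclair, Approximating the number of monomer-dimer coverings of a lattice, \emph{J. Stat. Phys.} 83 (1996), 637--659.

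\bibitem{KTW} A.~Klippel, L.~Taggi and W.~Wu, Dimer model and random lattice permutations with general weights, arXiv:2609.29671.

\bibitem{LT} B.~Lees and L.~Taggi, Site-monotonicity properties for reflection positive measures with applications to quantum spin systems, \emph{J. Stat. Phys.} 183 (2021); arXiv:2002.12666.

\bibitem{Panis} R.~Panis, Triviality of the scaling limits of critical Ising and $\varphi^4$ models with effective dimension at least four, arXiv:2309.05797.

\bibitem{QT} A.~Quitmann and L.~Taggi, Macroscopic loops in the 3d double-dimer model, \emph{Electron. Commun. Probab.} 28 (2023).

\bibitem{SS} M.~Salmhofer and E.~Seiler, Proof of chiral symmetry breaking in strongly coupled lattice gauge theory, \emph{Comm. Math. Phys.} 139 (1991), 395--432; erratum, 146 (1992), 637.

\bibitem{T} L.~Taggi, Uniformly positive correlations in the dimer model and macroscopic interacting self-avoiding walk in $\Z^d$, $d\ge3$, \emph{Comm. Pure Appl. Math.} 75 (2022); corrected version at arXiv:1909.06558.

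\bibitem{TW} L.~Taggi and W.~Wu, Mermin--Wagner theorem for dimers, monomer double-dimers, and spatial random permutations, arXiv:2312.16911.

\end{thebibliography}
\end{document}
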